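# Deciding Weak Probabilistic Bisimilarity between Recursive and Finite-State Behaviours

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recursive randomised program can be verified by showing it weakly bisimilar to a finite specification. Published decision procedures cover either finite probabilistic systems, or recursive systems without probabilities, or strong bisimilarity. We treat the combination of recursion, probability, nondeterminism and unrestricted silent steps. Weak probabilistic bisimilarity with a finite probabilistic automaton is shown to be decidable in polynomial time for probabilistic context-free processes, decidable in exponential time for probabilistic one-counter processes, and undecidable for probabilistic pushdown processes. The upper bounds rest on a geometric characterisation that replaces the matching of exact probabilities by almost-sure reachability.

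## 1 Introduction

Equivalence checking compares an implementation with a specification. Typically the former has infinitely many states, for instance because of a call stack, while the latter is finite and omits all internal computation. Without probabilities, this situation is well understood. Weak bisimilarity with a finite-state process is decidable for pushdown processes [14], and Kučera and Mayr [15] decide it in polynomial time for context-free (BPA) processes.

For probabilistic automata, the corresponding relation is Segala's weak probabilistic bisimilarity $\approx$ [19]. On finite automata it is decidable [6], even in polynomial time [13]. For recursive systems, the published results concern *strong* bisimilarity. Brázdil, Kučera and Stražovský [5] decide it between probabilistic pushdown and finite-state processes, and Forejt, Jančar, Kiefer and Worrell [11] decide it between two probabilistic pushdown processes. To our knowledge, decidability of the weak relation against finite specifications has remained open, even for context-free processes.

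Two difficulties arise. Firstly, silent computation may fail to return. Let a procedure $X$ silently call itself twice with probability $r$ and return otherwise. Then "$X$ followed by $a$" is weakly bisimilar to "$a$" exactly when $r\le\frac12$. Secondly, a transition of the specification must be matched by a scheduler that produces a prescribed distribution *exactly*. This is a quantitative reachability problem with several objectives in an infinite Markov decision process, and is not covered by the qualitative reachability algorithms for these processes [3, 4].

We show that the second difficulty can be removed. The weak transitions of a finite specification are described by polyhedral cones, and only transitions on extreme rays need to be matched. Every step of a bisimilar process contributes a vector of the cone, and such vectors add up to an extreme one only if all of them lie on its ray. A matching scheduler must therefore wait, by steps that leave the equivalence class unchanged, until it finds a single step of the right shape. What remains is to decide whether the waiting ends almost surely. This yields the following results for comparison with a finite probabilistic automaton.

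| Processes | Weak probabilistic bisimilarity |
|---|---|
| context-free (pBPA) | P-complete |
| one-counter (pOCA) | in EXPTIME |
| pushdown, silent steps never push | in EXPTIME, and in P for a bounded number of control states |
| pushdown (pPDA) | undecidable, for a fixed two-state specification |

Several ingredients are borrowed. The description of weak transitions by flows is due to Hermanns and Turrini [13]. Our normal form is essentially that of Eisentraut et al. [8], and extreme points are used in [6, 18]. The unbounded repetition of a silent experiment, which we use throughout, is the principle that Fischer and van Glabbeek [10] turn into axioms for finite-state processes. Inert steps come from branching bisimilarity [12], and refining a finite base is the method of [5, 15, 16]. The new steps are the characterisation in Theorem 9 and the uniqueness result in Lemma 8. Together they allow us to compute all equivalence classes before asking any question about termination.

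Section 2 fixes the definitions and Section 3 normalises the specification. Section 4 proves the characterisation, Section 5 derives the algorithms, and Section 6 proves undecidability. Section 7 concludes.

## 2 Definitions

### 2.1 Probabilistic automata

We write $\delta_s$ for the Dirac distribution at $s$, and $c(\mu)$ for the image of a distribution $\mu$ under a map $c$. A relation $R$ is *lifted* to distributions by letting $\mu\mathrel R\nu$ if some joint distribution with marginals $\mu$ and $\nu$, called a *coupling*, is supported in $R$. Lifted relations are closed under countable convex combinations, and lifting respects inverses and composition.

A *probabilistic automaton* (PA) has a countable set of states, each with finitely many transitions $s\xrightarrow{\alpha}\mu$. Here $\mu$ is a distribution over states, and $\alpha$ is either the silent action $\tau$ or a visible action $a,b,\dots$. We assume that all positive transition probabilities are at least some $p_0>0$, so that supports are finite. This holds for every system considered below. In algorithmic statements, probabilities are rational and written in binary.

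### 2.2 Weak transitions and weak bisimilarity

A *scheduler* repeatedly either stops or selects a transition of the current state. It may use the history and private random choices. Private choices add no power, since averaging over them gives an ordinary randomised scheduler with the same distribution of paths.

We write $\mu\overset{\alpha}{\Longrightarrow}\nu$ if some scheduler started in $\mu$ stops almost surely, its final state has distribution $\nu$, and almost surely its sequence of visible actions is $\alpha$. For $\alpha=\tau$ this sequence is to be empty, and we also write $\mu\Longrightarrow\nu$. There is no bound on the number of steps, and idling is allowed. A state on the left stands for its Dirac distribution.

**Definition 1 (Weak bisimilarity).** A relation $R$ is a *weak simulation* if $s\mathrel R s'$ and $s\xrightarrow{\alpha}\mu$ imply $s'\overset{\alpha}{\Longrightarrow}\nu$ for some $\nu$ with $\mu\mathrel R\nu$. It is a *weak bisimulation* if $R$ and $R^{-1}$ are weak simulations. We write $s\approx s'$ if some weak bisimulation relates $s$ and $s'$.

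States of different automata are compared in the disjoint union. The next fact is standard, but we need the construction in its proof.

**Lemma 2.** *Let $R$ be a weak simulation, $\mu\mathrel R\nu$ and $\mu\overset{\alpha}{\Longrightarrow}\mu'$. Then $\nu\overset{\alpha}{\Longrightarrow}\nu'$ for some $\nu'$ with $\mu'\mathrel R\nu'$. Consequently, $\approx$ is an equivalence.*

*Proof.* We build a *joint run* on pairs in $R$, starting from a coupling of $\mu$ and $\nu$. Suppose that at $(s,u)$ the given scheduler selects $s\xrightarrow{\alpha'}\eta$. Execute a weak transition $u\overset{\alpha'}{\Longrightarrow}\theta$ with $\eta\mathrel R\theta$. When it ends in $u'$, draw $s'$ from a coupling of $\eta$ and $\theta$, conditioned on $u'$.

Then $s'\mathrel R u'$, and $s'$ has distribution $\eta$ given the preceding phases. So the left component is a run of the given scheduler. Almost surely there are finitely many phases, each of finite length. The right component, with the left one as its private randomness, is the required weak transition.

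It follows that weak simulations compose, which gives transitivity. ∎

### 2.3 Pushdown processes

A *probabilistic pushdown automaton* (pPDA) $\Delta$ consists of finite sets $Q$ of control states and $\Gamma$ of stack symbols, and finitely many rules $pX\xrightarrow{\alpha}\mu$, where $\mu$ is a distribution on $Q\times\Gamma^{\le2}$. A pair $pX$ may have several rules, also with the same action.

The states of the induced PA are the *configurations* $p\gamma\in Q\times\Gamma^*$, with the top of the stack on the left. A rule $pX\xrightarrow{\alpha}\mu$ takes $pX\gamma$ to $q\beta\gamma$ with probability $\mu(q\beta)$. Configurations with empty stack have no transitions.

A *pBPA* is a pPDA with one control state, which we omit from the notation. A *pOCA* is a pPDA with $\Gamma=\{X,Z\}$ whose stacks have the form $X^iZ$. Its rules replace $X$ by $\varepsilon$, $X$ or $XX$, and replace $Z$ by $Z$ or $XZ$.

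Our problem is the following: given $\Delta$, a configuration $s_0$, and a state $f_0$ of a finite PA $\mathcal F$, decide whether $s_0\approx f_0$.

**Example.** For $0<r<1$, consider the pBPA
$$
W\xrightarrow{\tau}\tfrac13\delta_A+\tfrac13\delta_B+\tfrac13\delta_{XW},\qquad
X\xrightarrow{\tau}r\,\delta_{XX}+(1-r)\,\delta_\varepsilon,\qquad
A\xrightarrow{a}\delta_\varepsilon,\qquad B\xrightarrow{b}\delta_\varepsilon .
$$
We shall compare $W$ with the state $f$ of the specification
$$f\xrightarrow{\tau}\tfrac12\delta_g+\tfrac12\delta_h,\qquad g\xrightarrow{a}\delta_{\mathbf 0},\qquad h\xrightarrow{b}\delta_{\mathbf 0}.$$

## 3 Normal specifications

Let $\mathcal F$ be a finite PA with state set $F$. We regard distributions on $F$ as vectors in $\mathbb R^F$.

### 3.1 Cones

Let $c$ map the states of some PA to $F$. To a transition $e=(s\xrightarrow{\alpha}\mu)$ of that PA we assign the vector
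$$
v_c(e)=\begin{cases}c(\mu)-\delta_{c(s)}\in\mathbb R^F&\text{if }\alpha=\tau,\\[2pt]
(-\delta_{c(s)},\,c(\mu))\in\mathbb R^F\times\mathbb R^F&\text{otherwise.}\end{cases}
$$
For a transition $t$ of $\mathcal F$ itself, we take $c$ to be the identity and write $v(t)$.

Let $C_\tau$ be the cone of nonnegative linear combinations of the vectors of the $\tau$-transitions of $\mathcal F$. For visible $a$, let $C_a$ be the cone generated by $C_\tau\times C_\tau$ and the vectors of the $a$-transitions of $\mathcal F$. These cones are finitely generated and hence closed.

Within a weak $\tau$-transition, the *contribution* of a step $e$ is $v_c(e)$. Within a weak $a$-transition, the $a$-step contributes $v_c(e)$, an earlier silent step contributes $(v_c(e),0)$, and a later one contributes $(0,v_c(e))$.

**Lemma 3.** *Let a scheduler witness $\mu\overset{\alpha}{\Longrightarrow}\nu$, and let $w_k$ be the expected contribution of its $k$-th step, counted as zero after stopping. Then $\sum_k w_k$ converges to $c(\nu)-c(\mu)$ if $\alpha=\tau$, and to $(-c(\mu),c(\nu))$ otherwise.*

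*Proof.* Let $s_k$ be the state after $k$ steps, kept fixed after stopping. For $\alpha=\tau$, put $z_k=\delta_{c(s_k)}$. Otherwise, put $z_k=(\delta_{c(s_k)},0)$ before the visible step and $z_k=(0,\delta_{c(s_k)})$ after it. Then $w_k=\mathbb E z_k-\mathbb E z_{k-1}$. The sum telescopes, and the claim follows by bounded convergence. ∎

**Proposition 4 (cf. [13]).** *For distributions $\mu,\nu$ on $F$:*

1. *$\mu\Longrightarrow\nu$ iff $\nu-\mu\in C_\tau$;*
2. *$\mu\overset{a}{\Longrightarrow}\nu$ iff $(-\mu,\nu)\in C_a$.*

*Proof.* The forward implications follow from Lemma 3 and closedness.

Let $\nu-\mu=\sum_t x_t v(t)$, where $x_t\ge0$ and $t=(f_t\xrightarrow{\tau}\nu_t)$ ranges over the silent transitions. Put
$$y_g=\nu(g)+\sum_{t:\,f_t=g}x_t=\mu(g)+\sum_t x_t\,\nu_t(g).$$
At a state $g$ with $y_g>0$, schedule an outgoing $t$ with probability $x_t/y_g$, and stop with probability $\nu(g)/y_g$. States with $y_g=0$ are never entered.

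By induction on $k$, using the second expression for $y_g$, the expected number of visits to $g$ before time $k$ is at most $y_g$. Hence the scheduler stops almost surely, and it stops at $g$ with probability at most $\nu(g)$. Since these probabilities sum to one, they equal $\nu(g)$.

If $(-\mu,\nu)\in C_a$, then there are weights $x_t\ge0$ on the $a$-transitions such that $\mu'=\sum_t x_t\delta_{f_t}$ and $\nu'=\sum_t x_t\nu_t$ satisfy $\mu'-\mu\in C_\tau$ and $\nu-\nu'\in C_\tau$. Vectors in $C_\tau$ have coordinate sum zero, so $\sum_t x_t=1$. Thus $\mu\Longrightarrow\mu'\overset{a}{\Longrightarrow}\nu'\Longrightarrow\nu$. ∎

### 3.2 Normalisation

A nonzero vector $v$ of a cone $C$ is *extreme* if $v=x+y$ with $x,y\in C$ implies $x=\lambda v$ for some $\lambda\ge0$.

**Definition 5 (Normality).** $\mathcal F$ is *normal* if

- (N1) distinct states are not weakly bisimilar;
- (N2) some state $\mathbf 0$ has no transitions;
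- (N3) every transition $f\xrightarrow{\tau}\nu$ has $\nu(f)=0$;
- (N4) the vector of every $\alpha$-transition is extreme in $C_\alpha$.

**Proposition 6 (cf. [8]).** *Given a finite PA and one of its states, a weakly bisimilar state of a normal PA can be computed in polynomial time.*

*Proof.* Add a state without transitions, compute $\approx$ by [13], and pass to the quotient. Each state is bisimilar to its class, so (N1) holds.

We claim that the cones are now *pointed*: a sum of their elements vanishes only if every summand does. Suppose that $\sum_t x_tv(t)=0$ for nonnegative weights on silent transitions, and that $x_uv(u)\neq0$ for some $u$. Put
$$y_g=\sum_{t:\,f_t=g}x_t=\sum_t x_t\,\nu_t(g).$$
Scheduling $t$ with probability $x_t/y_{f_t}$ defines a finite Markov chain on $\{g\mid y_g>0\}$. It has the strictly positive invariant measure $y$, so all its states are recurrent.

The transition $u$ has a successor $g\ne f_u$, which lies in the recurrent class of $f_u$. Hence $f_u\Longrightarrow\delta_g$ and $g\Longrightarrow\delta_{f_u}$. Adding $(f_u,g)$ to the identity relation therefore gives a weak bisimulation, contradicting (N1). So $C_\tau$ is pointed.

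For $C_a$, the coordinate sum of the second component is $1$ on the vectors of $a$-transitions and $0$ on $C_\tau\times C_\tau$. A vanishing sum thus involves only $C_\tau\times C_\tau$, which is pointed.

Now perform three operations.

1. Delete all transitions $f\xrightarrow{\tau}\delta_f$. This establishes (N2) for the class of the added state.
2. In each remaining transition $f\xrightarrow{\tau}\nu$, condition $\nu$ on leaving $f$. This rescales its vector by a positive factor and establishes (N3).
3. One at a time, delete transitions whose vector is a nonnegative combination of the other generators of its cone. Each test is a linear program.

The cones are unchanged, and by Proposition 4 so are the weak transitions. Every state is therefore bisimilar to its former self, and (N1) persists.

For (N4), let the vector $v$ of a remaining transition equal $x+y$, with $x,y$ in its cone. Write $x=\lambda v+x'$ and $y=\lambda'v+y'$, where $\lambda,\lambda'\ge0$ and $x',y'$ use only the other generators. As $v$ was not deleted, $\lambda+\lambda'\ge1$. Then $x'+y'+(\lambda+\lambda'-1)v=0$, and pointedness gives $x'=0$. ∎

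From now on, $\mathcal F$ is normal.

## 4 Characterisation

Throughout this section, $S$ is the state set of an arbitrary PA, and $R\subseteq S\times F$.

A transition $s\xrightarrow{\tau}\mu$ is *$f$-inert* if $\mu\mathrel R\delta_f$, that is, if all its successors are related to $f$. An *$f$-inert path* is a finite path, possibly of length zero, that follows such transitions.

A transition $s\xrightarrow{\alpha}\mu$ *realises* the transition $t=(f\xrightarrow{\alpha}\nu)$ of $\mathcal F$ if

- $\alpha$ is visible and $\mu\mathrel R\nu$, or
- $\alpha=\tau$ and $\mu\mathrel R\big((1-\lambda)\delta_f+\lambda\nu\big)$ for some $0<\lambda\le1$.

In that case we call $s$ a *$t$-state*. We consider three conditions on a pair $(s,f)\in R$.

- **(S)** Whenever $s\xrightarrow{\alpha}\mu$, there is some $\nu$ with $f\overset{\alpha}{\Longrightarrow}\nu$ and $\mu\mathrel R\nu$.
- **(P)** For every transition $t$ of $f$, some $f$-inert path leads from $s$ to a $t$-state.
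- **(A)** For every transition $t$ of $f$, some scheduler using only $f$-inert transitions leads from $s$ to a $t$-state almost surely.

Clearly (A) implies (P).

**Definition 7 (Candidate).** $R$ is a *candidate* if all its pairs satisfy (S) and (P).

**Example.** In the running example, relate every $X^kW$ to $f$, and relate $A,B,\varepsilon$ to $g,h,\mathbf 0$, respectively. The rule for $X$ is $f$-inert, and the rule for $W$ realises the transition of $f$ with $\lambda=\frac23$. This relation is a candidate for every $r$, but it satisfies (A) only for $r\le\frac12$.

### 4.1 Uniqueness

A candidate need not be a bisimulation. Nevertheless, it never assigns two specification states to the same process.

**Lemma 8 (Uniqueness).** *Every candidate $R$ is a partial function from $S$ to $F$.*

*Proof.* Let $f\mathrel K g$ if some $s$ satisfies $s\mathrel R f$ and $s\mathrel R g$. The relation $K$ is symmetric, so by (N1) it suffices to show that it is a weak simulation on $\mathcal F$.

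Fix $t=(f\xrightarrow{\alpha}\nu)$ and let $H=\{g\mid f\mathrel K g\}$. For each $g\in H$, choose a state $s$ related to both $f$ and $g$. By (P), also choose an $f$-inert path from $s$ to a state $s'$ with a transition $s'\xrightarrow{\alpha}\mu$ realising $t$.

We describe a *round* starting in $g$. By (S), $R$ is a weak simulation, so we can perform the joint run of Lemma 2 from $(s,g)$. Its left component tries to follow the chosen path, and stops at the end of the path or at the first deviation. Every state it visits is related to $f$, so the right component ends in $H$. In case of a deviation, the round *fails*.

With positive probability, the path is completed and the right component is in a state $g'$ with $s'\mathrel R g'$. By (S), it can continue with $g'\overset{\alpha}{\Longrightarrow}\eta$, where $\mu\mathrel R\eta$. There are two cases.

- If $\alpha$ is visible, then $\nu\mathrel K\eta$, and the round *succeeds*.
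- If $\alpha=\tau$, then $\big((1-\lambda)\delta_f+\lambda\nu\big)\mathrel K\eta$. Splitting a coupling gives $\eta=(1-\lambda)\eta_0+\lambda\eta_1$ with $\delta_f\mathrel K\eta_0$ and $\nu\mathrel K\eta_1$. On ending in $h$, the round *succeeds* with probability $\lambda\eta_1(h)/\eta(h)$, and *fails* otherwise.

A failing round is silent and ends in $H$. Conditioned on success, the final distribution $\theta$ of a round satisfies $\nu\mathrel K\theta$.

Since $H$ is finite, the success probabilities have a positive lower bound. Repeating rounds until the first success therefore stops almost surely. For every $g\in H$, this gives $g\overset{\alpha}{\Longrightarrow}\theta'$ with $\nu\mathrel K\theta'$. ∎

### 4.2 Extreme transitions are matched inertly

**Theorem 9 (Characterisation).** *A relation $R\subseteq S\times F$ is a weak bisimulation iff all its pairs satisfy (S) and (A).*

*Proof.* Under either assumption, $R$ is a partial function $c$. This follows from (N1) and transitivity in the first case, and from Lemma 8 in the second. By (S), the domain of $c$ is closed under successors. We call $c(s)$ the *label* of $s$. Fix a state $s$ with label $f$, and a transition $t=(f\xrightarrow{\alpha}\nu)$.

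"If": Use (A) to reach a $t$-state, and take a transition realising $t$. For visible $\alpha$, this matches $t$.

For $\alpha=\tau$, stop if the label has changed, and repeat otherwise. By (N3), the parameter $\lambda$ of a realising transition is its probability of changing the label, so $\lambda\ge p_0$. Hence the scheduler stops almost surely. Conditioned on stopping after any particular realising transition, the label has distribution $\nu$. So again $t$ is matched.

"Only if": Condition (S) holds by definition. Take a scheduler witnessing $s\overset{\alpha}{\Longrightarrow}\mu$ with $c(\mu)=\nu$. By (S) and Proposition 4, the contribution of every step lies in $C_\alpha$. By Lemma 3,
$$v(t)=\sum_k w_k ,$$
where each $w_k$ is a finite nonnegative combination of contributions.

Suppose that a contribution $x$ occurs at some step with probability $\pi>0$. Then $v(t)-\pi x$ is a limit of elements of $C_\alpha$, and hence belongs to $C_\alpha$. By (N4),
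$$x=\lambda\,v(t)\quad\text{for some }\lambda\ge0. \tag{1}$$

First let $\alpha=\tau$, and let $x$ be contributed by $s'\xrightarrow{\tau}\mu'$. If $\lambda=0$, all successors have the label of $s'$. If $\lambda>0$, then $x(f)<0$ by (N3). The only coordinate of $x$ that can be negative is $c(s')$. So $c(s')=f$ and $c(\mu')=(1-\lambda)\delta_f+\lambda\nu$, where $\lambda\le1$ because $c(\mu')(f)\ge0$. Thus the step realises $t$.

Consequently, the scheduler uses only $f$-inert transitions until it takes one realising $t$. It does take one almost surely, because $\nu(f)=0$.

Now let $\alpha$ be visible. Both components of $v(t)=(-\delta_f,\nu)$ are nonzero, whereas the contribution of a silent step has a zero component. By (1), all silent steps contribute zero, so those before the visible step are $f$-inert. For the visible step $s'\xrightarrow{\alpha}\mu'$, equation (1) reads
$$(-\delta_{c(s')},c(\mu'))=\lambda(-\delta_f,\nu).$$
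This forces $\lambda=1$, so the step realises $t$.

In both cases (A) holds. ∎

Normality cannot be omitted. In CCS notation, $b+\tau.a\approx b+\tau.a+a$, although the left process cannot reach its $a$-step inertly. The additional summand on the right is not extreme, and Proposition 6 removes it.

**Corollary 10.** *Let $c$ be a candidate containing ${\approx}\cap(S\times F)$. Then $s_0\approx f_0$ iff $c(s_0)=f_0$ and (A) holds for $(s,c(s))$ whenever $s$ is reachable from $s_0$.*

*Proof.* If $s_0\approx f_0$, every reachable state is bisimilar to a state of $\mathcal F$. By Lemma 8, $c$ agrees with $\approx$ on these states. Both directions now follow by applying Theorem 9 to the restriction of $c$ to the reachable states. ∎

## 5 Decidability

Let $S$ now be the set of configurations of a pPDA $\Delta$. We first compute a candidate as in Corollary 10, which is possible for every pPDA. We then reduce (A) to a termination problem.

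We use that in an ordinary pushdown system, reachability of the empty stack, or of a given control state and top symbol, is decidable in polynomial time [2].

### 5.1 Computing a candidate

A *context* is a partial function $\varphi$ from $Q$ to $F$. It describes a stack $\gamma$ by claiming that $q\gamma$ behaves like $\varphi(q)$. There are $\kappa=(|F|+1)^{|Q|}$ contexts. Let $o$ be the context that maps every control state to $\mathbf 0$.

A *base* $\mathcal B$ is a set of quadruples $(p,X,\varphi,f)$. Such a quadruple claims that $pX$, on top of a stack described by $\varphi$, behaves like $f$.

Write $\varphi\overset{X}{\leadsto}\psi$ if for every $p$ in the domain of $\psi$ there is a $\varphi'\subseteq\varphi$ with $(p,X,\varphi',\psi(p))\in\mathcal B$. Extend this to words, read from the bottom:
$$\varphi\overset{\varepsilon}{\leadsto}\psi\ \text{ iff }\ \psi\subseteq\varphi,\qquad
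\varphi\overset{X\beta}{\leadsto}\psi\ \text{ iff }\ \varphi\overset{\beta}{\leadsto}\chi\overset{X}{\leadsto}\psi\text{ for some }\chi .$$
These relations are preserved by enlarging $\varphi$ or shrinking $\psi$. Define
$$R_\varphi=\{(q\beta,f)\mid \varphi\overset{\beta}{\leadsto}\psi\text{ and }\psi(q)=f\text{ for some }\psi\}.$$
Composing arrows gives
$$\varphi\overset{\gamma}{\leadsto}\chi\ \text{ and }\ q\beta\mathrel{R_\chi}f\quad\text{imply}\quad q\beta\gamma\mathrel{R_\varphi}f. \tag{2}$$

To search for $f$-inert paths, we use an ordinary pushdown system $\Delta_f$ with control states $Q$ and stack symbols $(X,\varphi)$. For every rule $pX\xrightarrow{\tau}\mu$, every $\varphi$ with $\mu\mathrel{R_\varphi}\delta_f$, and every $q\beta$ in the support of $\mu$, it has the rules
$$
p(X,\varphi)\to
\begin{cases}
q\,\varepsilon&\text{if }\beta=\varepsilon,\\
q\,(Y,\varphi)&\text{if }\beta=Y,\\
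q\,(Y,\chi)(Y',\varphi)&\text{if }\beta=YY',\text{ for each }\chi\text{ with }\varphi\overset{Y'}{\leadsto}\chi .
\end{cases}
$$

We say that $\mathcal B$ *justifies* $(p,X,\varphi,f)$ if the following conditions hold.

- **(S′)** For every rule $pX\xrightarrow{\alpha}\mu$, there is some $\nu$ with $f\overset{\alpha}{\Longrightarrow}\nu$ and $\mu\mathrel{R_\varphi}\nu$.
- **(P′)** For every transition $t$ of $f$, the system $\Delta_f$ can move from $p(X,\varphi)$ either to an empty stack, or to a configuration $q(Y,\chi)\cdots$ such that some rule for $qY$ realises $t$ with respect to $R_\chi$.

Both conditions are monotone in $\mathcal B$. Starting with all quadruples and repeatedly deleting unjustified ones therefore yields the largest base $\mathcal B^*$ that justifies all its elements.

This takes time polynomial in $|\Delta|+|\mathcal F|+\kappa$. Indeed, the relations $R_\varphi$ are only needed on words of length at most two. By Proposition 4, each test in (S′) is a linear program in the weights of a coupling and the coefficients of the cone generators. Realisation is also a linear program, in which one maximises $\lambda$ in the silent case. Finally, (P′) is pushdown reachability.

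**Lemma 11.** *For the base $\mathcal B^*$, the relation $R_o$ is a candidate containing ${\approx}\cap(S\times F)$.*

*Proof.* We verify (S) and (P) by induction on the height of the stack. A configuration with empty stack is related only to $\mathbf 0$, and neither has transitions.

Let $pX\gamma\mathrel{R_o}f$. Then there is a context $\varphi$ with $o\overset{\gamma}{\leadsto}\varphi$ and $(p,X,\varphi,f)\in\mathcal B^*$. Condition (S) follows from (S′) and (2).

For (P), fix a transition $t$ of $f$ and take the run provided by (P′). The rules of $\Delta_f$ ensure that every configuration $q(Y_k,\varphi_k)\cdots(Y_1,\varphi_1)$ on this run satisfies
$$o\overset{Y_{i-1}\cdots Y_1\gamma}{\leadsto}\varphi_i\qquad\text{for all }i.$$
By (2), erasing the contexts and appending $\gamma$ turns the run into an $f$-inert path from $pX\gamma$. It ends either in a $t$-state or in a configuration $q\gamma$. In the latter case $q\gamma\mathrel{R_o}f$, because $q\gamma$ is a successor of an $f$-inert transition. The induction hypothesis then extends the path to a $t$-state.

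For the inclusion, let $\varphi_\gamma(q)$ be the state of $\mathcal F$ bisimilar to $q\gamma$, if there is one. In particular $\varphi_\varepsilon=o$. Consider the base
$$\mathcal B_0=\{(p,X,\varphi_\gamma,f)\mid pX\gamma\approx f\}.$$
With respect to $\mathcal B_0$ we have $\varphi_\gamma\overset{\beta}{\leadsto}\varphi_{\beta\gamma}$, and so
$$q\beta\gamma\approx f\quad\text{implies}\quad q\beta\mathrel{R_{\varphi_\gamma}}f. \tag{3}$$

The relation ${\approx}\cap(S\times F)$ is a weak bisimulation, so it satisfies (S) and (P) by Theorem 9. Let $pX\gamma\approx f$. Then (S) and (3) give (S′).

For (P′), take an $f$-inert path from $pX\gamma$ to a $t$-state. Cut it when the stack first becomes $\gamma$, if that happens. Remove the suffix $\gamma$, and annotate every other symbol with $\varphi_{\gamma'}$, where $\gamma'$ is the entire stack beneath it. By (3), the result is a run of $\Delta_f$ as required.

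Thus $\mathcal B_0$ justifies its elements, and $\mathcal B_0\subseteq\mathcal B^*$. The inclusion follows from (3) with $\gamma=\varepsilon$. ∎

### 5.2 Reduction to termination

By Lemma 8, the candidate of Lemma 11 is a partial function $c$. Define the context $c_\gamma$ by $c_\gamma(q)=c(q\gamma)$. It is the union of all $\psi$ with $o\overset{\gamma}{\leadsto}\psi$.

The relation $\overset{X}{\leadsto}$ is monotone in its source and is checked separately for each entry of its target. Induction on $\gamma$ therefore shows that $o\overset{\gamma}{\leadsto}c_\gamma$, and that $c_{X\gamma}$ is the largest $\psi$ with $c_\gamma\overset{X}{\leadsto}\psi$. So $c_{X\gamma}$ can be computed from $X$ and $c_\gamma$. We denote it by $X\cdot c_\gamma$.

The *head* of $pX\gamma$ is $p(X,c_\gamma)$. It determines the labels of $pX\gamma$ and of all its successors. Hence it also determines which rules are inert for that label, and which realise a given transition.

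Annotating every stack symbol with the context beneath it gives a pPDA $\widehat\Delta$ with the same behaviour as $\Delta$. In its rules for $p(X,\varphi)$, the outcomes $q\varepsilon$, $qY$ and $qYY'$ become
$$q\varepsilon,\qquad q(Y,\varphi),\qquad q(Y,Y'\cdot\varphi)(Y',\varphi).$$
Let $\Delta^{\mathrm{in}}$ retain only the inert rules of $\widehat\Delta$.

Let $h$ be a head with label $f$, regarded as a configuration of height one.

- For a transition $t$ of $f$, we call $h$ *$t$-blind* if $\Delta^{\mathrm{in}}$ cannot move from $h$ to a configuration whose head has a rule realising $t$. We call $h$ *blind* if it is $t$-blind for some such $t$.
- We say that $h$ *terminates* if some scheduler of $\Delta^{\mathrm{in}}$ empties the stack from $h$ almost surely.

The blind heads, and the heads of the configurations reachable from $s_0$, can be computed by pushdown reachability.

**Lemma 12.** *Let $c(s_0)=f_0$. The following statements are equivalent:*

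- *(a) $s_0\approx f_0$;*
- *(b) no configuration reachable from $s_0$ has a blind, non-terminating head;*
- *(c) only finitely many configurations reachable from $s_0$ have a blind, non-terminating head.*

*Proof.* Assume (a), and let $pX\gamma$ be reachable with a $t$-blind head. By Corollary 10, some inert scheduler reaches a $t$-state almost surely. It cannot do so before the stack has shrunk to $\gamma$. Hence the head terminates, which proves (b). Trivially, (b) implies (c).

Assume (c), and let $E$ be the finite set of exceptions. Fix a transition $t$ with source $f$. We construct the scheduler required by (A) on the reachable configurations with label $f$. Inert transitions stay among these configurations. Their stacks are nonempty, since $f\ne\mathbf 0$. The scheduler repeats two kinds of rounds.

- A *trial* is made if the configuration lies in $E$ or its head is not $t$-blind. The scheduler follows a fixed $f$-inert path to a $t$-state, until the path is completed or left. For configurations in $E$, such a path exists by (P). For the others, it can be chosen to depend only on the head.
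- A *descent* is made otherwise. Then the head terminates, and the scheduler reduces the height of the stack by one, almost surely.

Only finitely many paths are used in trials, so their success probabilities have a positive lower bound. Every sequence of consecutive descents is finite, since the stack never becomes empty. Thus, almost surely, trials are repeated until one succeeds. This proves (A), and (a) follows by Corollary 10. ∎

**Example.** In the running example, the only reachable blind head is $X$ on top of a stack with label $f$. It terminates iff a branching process with mean offspring $2r$ dies out almost surely. Hence $W\approx f$ iff $r\le\frac12$.

### 5.3 The algorithms

We need two published results about maximising the probability of termination. In both, a configuration without rules can be given a self-loop.

**Proposition 13 ([9]).** *For a pBPA, equivalently a one-exit recursive Markov decision process, the supremum over all schedulers of the probability of emptying the stack from a given symbol is attained. Whether it equals one is decidable in polynomial time.*

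**Proposition 14 ([3]).** *For a one-counter Markov decision process started with counter value one, it is decidable in polynomial time whether the supremum probability of reaching counter value zero, in any control state, equals one. If so, the supremum is attained.*

**Theorem 15 (Context-free processes).** *Weak probabilistic bisimilarity between a pBPA process and a state of a finite PA is P-complete.*

*Proof.* Normalise the specification and compute $c$. As $\kappa=|F|+1$, this takes polynomial time. Reject unless $c(s_0)=f_0$. The system $\Delta^{\mathrm{in}}$ is a pBPA of polynomial size, so Proposition 13 decides condition (b) of Lemma 12 in polynomial time.

On finite systems with only Dirac distributions and no silent steps, $\approx$ is ordinary bisimilarity, which is P-hard [1]. ∎

**Theorem 16 (One-counter processes).** *Weak probabilistic bisimilarity between a pOCA process and a state of a finite PA is decidable in exponential time.*

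*Proof.* Normalise, compute $c$ in exponential time, and reject unless $c(s_0)=f_0$.

The contexts $\varphi_i=c_{X^iZ}$ satisfy $\varphi_{i+1}=X\cdot\varphi_i$. So there are $k\ge0$ and $\ell\ge1$ with $k+\ell\le\kappa$ and $\varphi_{i+\ell}=\varphi_i$ for all $i\ge k$. Call the heads $p(X,\varphi_i)$ with $i\ge k$ *periodic*. All but finitely many configurations have a periodic head. By Lemma 12, $s_0\approx f_0$ iff every reachable blind periodic head terminates.

A run of $\Delta^{\mathrm{in}}$ from a periodic head $p(X,\varphi_i)$ only meets stacks $(X,\varphi_{i+j})\cdots(X,\varphi_i)$, until the stack is empty. Keep the height in a counter, and $(i+j)\bmod\ell$ in the control state. This gives a one-counter Markov decision process of size polynomial in $|\Delta|+\kappa$, to which Proposition 14 applies. ∎

The same method extends the bounds of [5] for strong bisimilarity to a class of pushdown processes with silent steps.

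**Theorem 17.** *For pPDA whose silent rules never increase the height of the stack, weak probabilistic bisimilarity with a state of a finite PA is decidable in exponential time. It is decidable in polynomial time if the number of control states is bounded.*

*Proof.* From any configuration, only finitely many configurations are silently reachable. The paths provided by (P) for these configurations have probabilities bounded away from zero. Repeatedly trying them therefore gives (A). By Corollary 10, $s_0\approx f_0$ iff $c(s_0)=f_0$. This can be tested in time polynomial in $\kappa$ and the size of the input. ∎

## 6 Undecidability

For general pushdown processes, the termination question cannot be decided. Our reduction follows the idea of Etessami and Yannakakis [9] for recursive Markov decision processes: the scheduler writes a word on the stack, and chance evaluates it.

A *probabilistic word automaton* has an initial state $q_0$, a set of accepting states, and a rational stochastic matrix $M_\sigma$ for each letter $\sigma$ of an alphabet $\Sigma$.

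**Proposition 18 ([7, 17]).** *No algorithm distinguishes the probabilistic word automata that accept some word with probability at least $\frac23$ from those that accept every word with probability at most $\frac13$.*

**Theorem 19 (Pushdown processes).** *Let $\mathcal F$ have the states $f,\mathbf 0$ and the single transition $f\xrightarrow{a}\delta_{\mathbf 0}$. It is undecidable whether a given pPDA configuration is weakly bisimilar to $f$.*

*Proof.* Given a word automaton, take as control states its states and a fresh state $g$. The stack symbols are the letters and two fresh symbols $N,Z$. For all letters $\sigma$, all $Y\in\Sigma\cup\{N\}$ and all states $q$ of the word automaton, introduce the following rules, where a configuration stands for its Dirac distribution:
$$
\begin{aligned}
gY&\xrightarrow{\tau}g\,\sigma Y, & qN&\xrightarrow{\tau}g\,\varepsilon\quad\text{if $q$ is accepting},\\
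gY&\xrightarrow{\tau}q_0\,Y, & qN&\xrightarrow{\tau}g\,NN\quad\text{otherwise},\\
q\sigma&\xrightarrow{\tau}\textstyle\sum_{q'}M_\sigma(q,q')\,\delta_{q'\varepsilon},\qquad & gZ&\xrightarrow{a}g\,\varepsilon .
\end{aligned}
$$
Let $s_0=gNZ$. In each round, the scheduler pushes a word, which is then evaluated without further choices. The number of symbols $N$ decreases by one on acceptance, and increases by one on rejection.

Suppose that some word $w$ is accepted with probability at least $\frac23$. Relate $g\varepsilon$ to $\mathbf 0$, and every other reachable configuration to $f$. All silent transitions are $f$-inert, and (S) holds.

From any configuration related to $f$, finish the current round and afterwards always push $w$. The number of symbols $N$ performs a random walk with negative drift, so $gZ$ is reached almost surely. Thus (A) holds. Since $\mathcal F$ is normal, Theorem 9 gives $s_0\approx f$.

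Suppose instead that every word is accepted with probability at most $\frac13$. A scheduler matching the transition of $f$ cannot stop before reaching $gZ$. Under such a scheduler, let $k_j$ be the number of symbols $N$ after $j$ rounds, kept fixed if no further evaluation begins. For an acceptance probability $x\le\frac13$ we have
$$2x+\tfrac12(1-x)\le1,$$
so $2^{-k_j}$ is a supermartingale. It starts at $\frac12$ and equals $1$ at $gZ$. Hence $gZ$ is reached with probability at most $\frac12$, and $s_0\not\approx f$.

A decision procedure would therefore contradict Proposition 18. ∎

## 7 Conclusion and further work

We have settled the decidability of weak probabilistic bisimilarity with finite specifications for context-free, one-counter and pushdown processes. The polynomial bound of Kučera and Mayr survives the addition of probabilities, whereas decidability for pushdown processes does not. In all three cases, the only possible assignment of equivalence classes can be computed. The remaining question is whether inert computation returns almost surely.

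We do not know whether the exponential bound for one-counter processes is optimal, and we have not treated probabilistic basic parallel processes. Since Lemma 8 and Theorem 9 make no use of a stack, they apply to those processes as well. What is missing there is a way to compute a candidate and to decide condition (A).
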